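\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}

\title{On the existence of maximizers for restriction theorems:
a proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fanelli, Vega and
Visciglia on maximizers for non-endpoint restriction inequalities.
The Br\'ezis--Lieb lemma and the splitting of the maximizing sequence are
replaced by the expansion of one square. The proof works for every finite
measure.
\end{abstract}

\maketitle

Throughout, $d\mu$ is a nonzero finite positive Borel measure on $\R^d_\xi$, and
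$$T_\mu h(x)=\int e^{ix\cdot\xi}h(\xi)\,d\mu(\xi),\qquad h\in L^2(d\mu).$$
The function $T_\mu h$ is continuous, and
$|T_\mu h|\le\mu(\R^d)^{1/2}\|h\|_{L^2(d\mu)}$.
We write $\|\cdot\|_p$ for the norm of $L^p(\R^d_x)$, and $\|\cdot\|$ for the
norm of a Hilbert space or of an operator. The terminology is that of \cite{FVV}.

\begin{definition}
For $p\in[1,\infty]$, the restriction condition $(RC)_p$ means that $T_\mu$ is
bounded from $L^2(d\mu)$ to $L^p(\R^d)$. Its norm is then denoted by $A_p$.
We set
$$p_0(\mu)=\inf\{p\in[1,\infty] : (RC)_p\text{ holds}\}.$$
\end{definition}

\begin{definition}
Under $(RC)_p$, a unit vector $h\in L^2(d\mu)$ is a \emph{maximizer} if
$\|T_\mu h\|_p=A_p$. Unit vectors $h_n\in L^2(d\mu)$ form a
\emph{maximizing sequence} if $\|T_\mu h_n\|_p\to A_p$.
\end{definition}

For compactly supported $d\mu$, the following is the main theorem of Fanelli,
Vega and Visciglia \cite{FVV}.

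\begin{thm}\label{main}
Let $\max\{2,p_0(\mu)\}<p\le\infty$. Then $(RC)_p$ holds and a maximizer
exists. Moreover, for any maximizing sequence $h_n$ there are points
$x_n\in\R^d$ such that the sequence $e^{ix_n\cdot\xi}h_n(\xi)$ is relatively
compact in $L^2(d\mu)$.
\end{thm}

For finite $p$ the heart of the matter is the next statement, also due to
\cite{FVV}. It is here that our argument differs from the earlier ones.

\begin{prop}\label{dual}
Let $\HH$ be a Hilbert space, $2<p<\infty$, and $T:\HH\to L^p(\R^d)$ a nonzero
bounded linear operator. Suppose that $h_n\in\HH$ are unit vectors with
$$\|Th_n\|_p\to\|T\|,\qquad h_n\rightharpoonup h\neq0,\qquad
Th_n\to Th\ \text{ a.e.}$$
Then $h_n\to h$ in $\HH$.
\end{prop}

The idea is that, when $\|T\|=1$, a maximizing sequence nearly solves the
Euler--Lagrange equation $h=T^*(|Th|^{p-2}Th)$. Testing against the weak limit
gives $\|h\|^2\le\|h\|^p$, so a nonzero weak limit cannot have lost any mass.

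\begin{remark}
The proof in \cite{FVV} follows Lieb's method of the missing mass
\cite[Lemma 2.7]{L}. So do the shortest versions known to us, by Frank, Lieb
and Sabin \cite[Proposition 2.2]{FLS} and by Sabin \cite[Proposition 2.6]{Sa}.
One writes $h_n=h+r_n$, splits $\|h_n\|^2$ by orthogonality and $\|Th_n\|_p^p$
by the Br\'ezis--Lieb lemma \cite{BL}, and applies the sharp inequality to each
piece. A splitting of mass is then excluded by the inequality
$t^{p/2}+(1-t)^{p/2}<1$ for $0<t<1$. That argument is also brief once the lemma
is granted. The proof below needs neither the lemma, nor the decomposition, nor
the inequality in $t$. Its only tools are weak compactness and duality in a
Hilbert space, H\"older's inequality and dominated convergence.
\end{remark}

\begin{remark}
Passing to the weak limit in an approximate Euler--Lagrange equation is a
classical device for Palais--Smale sequences in elliptic problems; see for
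instance \cite{BN}. Composing the adjoint with the duality map is also familiar
from the work of Christ \cite{C} and of Kalachev and Sadov \cite{KS} on
convolution operators. Seo \cite[Proposition 2.2]{Se} obtains an approximate
equation in this way for the inverse of the Dirac operator, and then concludes
with the Br\'ezis--Lieb lemma. The observation made here is that, when the
domain is a Hilbert space, the approximate equation alone finishes the proof.

The remaining steps are known. The interpolation that yields a nonzero weak
limit is from \cite{FVV}. Pointwise convergence is read off from weak
convergence as in \cite{FLS}, which makes the gradient bounds and the
Arzel\`a--Ascoli theorem of \cite{FVV} unnecessary. The case $p=\infty$ is
handled as Flock and Stovall \cite[Proposition 2.1]{FS} handle the sphere.
\end{remark}

\begin{remark}
Theorem \ref{main} can fail at $p=p_0(\mu)$, as the truncated paraboloids and
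cones of \cite{FVV} show. We do not revisit those examples.
\end{remark}

\section{Proof of Proposition \ref{dual} and Theorem \ref{main}}

\noindent{\bf Proof of Proposition \ref{dual}.}
Normalize $\|T\|=1$, and let $1/p+1/p'=1$. The adjoint
$T^*:L^{p'}(\R^d)\to\HH$, defined by
$\langle T^*F,\varphi\rangle=\int F\,\overline{T\varphi}\,dx$, has norm at most
$1$ by H\"older's inequality. Put
$$u_n=Th_n,\qquad u=Th,\qquad F_n=|u_n|^{p-2}u_n.$$
Then $\|F_n\|_{p'}=\|u_n\|_p^{p-1}\le1$ and
$\langle T^*F_n,h_n\rangle=\|u_n\|_p^p$. Expanding the square,
\begin{equation}\label{square}
\|T^*F_n-h_n\|^2\le 2-2\|u_n\|_p^p\longrightarrow0.
\end{equation}
Testing against $h$ we obtain
\begin{equation}\label{test}
\|h\|^2=\lim_{n\to\infty}\langle T^*F_n,h\rangle
=\lim_{n\to\infty}\int F_n\,\overline u\,dx
=\int|u|^p\,dx\le\|h\|^p.
\end{equation}
Since $h\ne0$ and $p>2$, this forces $\|h\|\ge1$. As
$\|h_n-h\|^2\to1-\|h\|^2$, we conclude that $h_n\to h$.

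The third equality in \eqref{test} is an instance of the textbook fact that a
bounded, a.e.\ convergent sequence in $L^{p'}$ converges weakly. For
completeness we check it. Almost every point where $u\neq0$ lies in
$E_n=\{|u_n|\le2|u|\}$ for all large $n$. Hence dominated convergence, with
majorant $2^{p-1}|u|^p$, and H\"older's inequality give
$$\int_{E_n}F_n\,\overline u\,dx\to\int|u|^p\,dx,\qquad
\Big|\int_{E_n^c}F_n\,\overline u\,dx\Big|
\le\Big(\int_{E_n^c}|u|^p\,dx\Big)^{1/p}\to0.\eqno\Box$$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Since $p>p_0(\mu)$, condition $(RC)_q$ holds for some $q<p$. For finite $p$ we
therefore have
\begin{equation}\label{interp}
\|T_\mu h\|_p^p\le A_q^q\,\|h\|^q\,\|T_\mu h\|_\infty^{p-q},
\qquad h\in L^2(d\mu).
\end{equation}
As $(RC)_\infty$ always holds, so does $(RC)_p$. Also $A_p>0$, because
$T_\mu1$ is continuous and $T_\mu1(0)=\mu(\R^d)>0$.

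Given a maximizing sequence $h_n$, choose $x_n$ with
$$|T_\mu h_n(x_n)|\ge\|T_\mu h_n\|_\infty-1/n,$$
and set $g_n=e^{ix_n\cdot\xi}h_n$. Then $T_\mu g_n=T_\mu h_n(\cdot+x_n)$, so
$g_n$ is again maximizing. By weak compactness, it suffices to show that every
weakly convergent subsequence, still written $g_n\rightharpoonup g$, converges
in norm. Its limit is then a maximizer, by continuity of $T_\mu$.

Each function $\xi\mapsto e^{ix\cdot\xi}$ belongs to $L^2(d\mu)$. Weak
convergence and the choice of $x_n$ thus give
\begin{equation}\label{point}
T_\mu g_n(x)\to T_\mu g(x)\ \text{ for every }x,\qquad
\|T_\mu g_n\|_\infty\to|T_\mu g(0)|.
\end{equation}

\smallskip
\noindent{\bf The case $p<\infty$.}
By \eqref{interp} and \eqref{point},
$0<A_p^p\le A_q^q\,|T_\mu g(0)|^{p-q}$. Hence $g\ne0$, and Proposition
\ref{dual} yields $g_n\to g$.

\smallskip
\noindent{\bf The case $p=\infty$.}
By \eqref{point}, $A_\infty=|T_\mu g(0)|\le A_\infty\|g\|$. Hence $\|g\|\ge1$,
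and $\|g_n-g\|^2\to1-\|g\|^2$ yields $g_n\to g$.
\hfill$\Box$

\end{document}
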